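# Regular and sticky motion beyond the threshold to total chaos in higher dimensional conservative maps

Claude

*Autonomous unpublished manuscript*

## Abstract

Simulations of a ring of $N$ unidirectionally coupled conservative maps indicate that the motion becomes totally chaotic once the nonlinearity parameter $K$ exceeds $K_c\approx0.3$. We prove that no finite threshold exists for any even $N\ge4$, including the simulated dimension $d=20$. For all $K$ in an interval just above each multiple of $\pi$, invariant tori fill a positive volume, and all Lyapunov exponents vanish on them. For every $N\ge3$ we also give explicit values of $K$ at which sticky motion in all unstable directions has at least power-law probability. When $N$ is divisible by four, this holds for every $K$.

**Keywords:** finite time Lyapunov exponents; stickiness; reversible KAM theory; high dimensions

## 1. Introduction

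A conservative system can look completely chaotic and still contain regular islands. The standard map is the classical example. It has accelerator islands at arbitrarily large nonlinearity [1] and elliptic orbits for a residual set of large parameters [2]. It was shown only recently that its metric entropy is positive at all large parameters [3,4]. Islands slow down nearby trajectories, and this sticky motion shows up in the distribution of finite time Lyapunov exponents (FTLEs) [5].

Manchein, Beims and Rost [6] used this distribution to study a ring of $N$ maps with one-way coupling. For $N=5$ and $N=10$ they observed sticky motion in all unstable directions at small $K$. They also reported a transition to total chaos at $K_c\approx0.3$ and $K_c\approx0.28$, respectively. The question is whether this transition belongs to the dynamics or to the resolution of the simulation.

Related work concerns symplectic coupled maps. There, simulations indicate that regular regions and trapping lose importance as $N$ grows [7,8], and FTLEs have been used to classify trapping events [9]. Large exponents have been proved in the presence of noise [10]. The closest result to ours is that of Rajak and Dana [11], who found linearly stable accelerator modes for any number of strongly kicked Hamiltonian particles. These results do not cover the ring of [6], which is not symplectic for $N\ge3$. Moreover, identical sites with one-way coupling drive each other resonantly, so the usual construction of an island around a nonresonant elliptic orbit is not directly available.

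In the following we construct regular motion in this ring by a different route. Two sites are made to jump by $\pi$ at each step, which averages out the force they transmit and effectively opens the ring. The resonance in the remaining chain is removed by giving its sites widely different amplitudes. The first step uses Kapitza's averaging [12]. The second resembles the amplitude hierarchy of dissipative feed-forward networks [13]. We know of no earlier proof of regular motion in the ring at large $K$ for $N\ge3$.

Section 2 defines the model, states the results and derives their effect on the statistical measures of [6]. Section 3 proves the two theorems, and Section 4 gives the conclusions. The Appendix proves the KAM lemma that we use.

## 2. The ring of maps and the FTLE distributions

The map $S$ of [6] acts on the torus of dimension $d=2N$ by

$$
p^{(k)}_{n+1}=p^{(k)}_n+K\sin\big(x^{(k+1)}_n-x^{(k)}_n\big),\qquad 
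x^{(k)}_{n+1}=x^{(k)}_n+p^{(k)}_{n+1}\pmod{2\pi},
$$

with $k$ taken modulo $N$. The relative coordinates $y^n_k=x^{(k+1)}_n-x^{(k)}_n$ obey

$$
y_k^{n+1}-2y_k^n+y_k^{n-1}=K\big(\sin y^n_{k+1}-\sin y^n_k\big),\qquad \sum_k y_k^n=0\pmod{2\pi}. \tag{1}
$$

This defines a map $\hat S$ of $(y^n,y^n-y^{n-1})$ in dimension $2N-2$. Both maps preserve the normalized volume, and passing to relative coordinates preserves it too.

The FTLE $\Lambda_n^{(i)}$ is $1/n$ times the logarithm of the $i$th singular value of $DS^n$. The Gram–Schmidt exponents of [6] lie between the largest and smallest of these, so both theorems below hold for them as well.

On the plane of common shifts of all $x^{(k)}$ and all $p^{(k)}$, $DS$ is a shear, and on the quotient it is $D\hat S$. Hence a bound $\|D\hat S^j\|\le C'n^a$ for all $j\le n$ gives $\|DS^n\|=O(n^{a+2})$. Since $\det DS=1$, it then gives

$$
\max_{1\le i\le 2N}|\Lambda_n^{(i)}|\le C\,\frac{\log n}{n},\qquad n\ge2. \tag{2}
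$$

### 2.1. Sticky and regular motion above $K_c$

**Theorem 1.** *Let $N\ge3$, let $m\ge1$ be an integer, and consider the following cases.*

*(a) $N$ is divisible by $4$ and $K>0$ is arbitrary.*

*(b) $N$ is even and $K=\pi m$.*

*(c) $N$ is odd, $K=\pi m/\cos^2(\eta/2)$ and $m<\frac2\pi\cot(\eta/2)$. Here $\eta=\pi/(2M)$, with $M=N-1$ if $N\equiv3$ and $M=N-2$ if $N\equiv1\pmod4$.*

*In each case there are $c,C>0$ such that, for every $n\ge2$, the initial conditions satisfying (2) have volume at least $c\,n^{-b}$. One can take $b=6(N-1)$ in (a) and (b), and $b=8N^2$ in (c).*

For $N=5$, case (c) gives $K=4\pi(2-\sqrt3)m$ with $m=1,2$, that is, $K\approx3.37$ and $6.73$. A Gaussian with mean bounded away from zero and variance $O(1/n)$ would give the event (2) an exponentially small probability.

Our main result is trapping for infinite time.

**Theorem 2.** *For every even $N\ge4$ there are $\mu_N,c_N>0$ with the following property. Let $m\ge1$ be any integer and let $K>0$ satisfy*

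$$
0<K^2-\pi^2m^2<\mu_N^4 .
$$

*Then $\hat S^2$ has invariant analytic tori of dimension $N-1$, with quasiperiodic motion, that fill a volume*

$$
\alpha\ \ge\ c_N\,\big(K^2-\pi^2m^2\big)^{3(N-1)/2}\,K^{-2(N-1)}. \tag{3}
$$

*The corresponding initial conditions satisfy (2) for all $n\ge2$. In particular, neither $\hat S$ nor $S$ is ergodic.*

The $m$th window has length of order $1/m$, so the windows have infinite total length.

### 2.2. Consequences for the four measures

The measures of [6] are the relative variance $\sigma$ (variance over squared mean), the skewness $\kappa_3$, the excess kurtosis $\kappa_4$, and the probability $\mathcal P_\Lambda$ of the most occupied bin. In a totally chaotic regime, each of the $N-1$ leading FTLE distributions contracts to a single positive value. Then $\sigma\to0$.

**Corollary.** *Let $N$ and $K$ be as in Theorem 2. In every direction $i$ with $\bar\lambda=\lim_n\langle\Lambda_n^{(i)}\rangle>0$, the limits of the measures as $n\to\infty$ satisfy*

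$$
\sigma\ge\frac{\alpha}{1-\alpha},\qquad \sigma^2(\kappa_4+3)\ge\alpha .
$$

*Also $\limsup_n\mathcal P_\Lambda<1$ for every bin width smaller than $\bar\lambda$.*

*Proof.* The FTLEs are bounded and converge almost everywhere to the Lyapunov exponent $\lambda$, so all moments converge. Since $\lambda=0$ on a volume $\alpha$, the Cauchy–Schwarz inequality gives $\bar\lambda^2\le(1-\alpha)\langle\lambda^2\rangle$. We also have $\langle(\lambda-\bar\lambda)^4\rangle\ge\alpha\bar\lambda^4$. These are the two inequalities.

If $\mathcal P_\Lambda\to1$ along a subsequence, the law of $\lambda$ is supported in an interval of one bin width. That interval contains $0$, so $\bar\lambda$ is at most the bin width. ∎

Total chaos therefore fails in every direction. If one assumes in addition that $\lambda$ is zero on a volume $\beta$ and equal to one positive constant elsewhere, then

$$
\kappa_3\to-\frac{1-2\beta}{\sqrt{\beta(1-\beta)}},\qquad \kappa_4\to\frac1{\beta(1-\beta)}-6 .
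$$

These limits do not depend on the size of the exponent, in line with the common behavior of different directions seen in [6].

## 3. Coupled maps above the threshold

### 3.1. $N\ge3$: A fixed point is sticky in all unstable directions

We prove Theorem 1. The mechanism is trapping by a neutral fixed point, familiar in two dimensions [14].

Put $y_k=\pi/2$ on the first $N-M$ sites and $y_k=-\pi/2+\eta$ on the last $M$. In case (a) take $M=0$, and in case (b) take $M=N/2$ and $\eta=0$. In all three cases

$$
\sum_k y_k=(N-2M)\frac\pi2+M\eta\equiv0\pmod{2\pi}.
$$

The right side of (1) is $0$ or $\pm K(1+\cos\eta)=\pm2\pi m$. So this configuration is a fixed point of $\hat S$.

The linearized force is $c_{k+1}\delta y_{k+1}-c_k\delta y_k$, with $c_k=K\cos y_k$. Because $c_1=0$, its matrix is triangular. Every multiplier $z$ therefore satisfies $z+z^{-1}=2-c_k$ for some $k$. Here $c_k=0$ or $c_k=2\pi m\tan(\eta/2)\in[0,4)$, so $|z|=1$.

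Let $\ell\le2N-2$ be the size of the largest Jordan block. In cases (a) and (b) the linearization is a shear and $\ell=2$. Rescale a Jordan basis so that the off-diagonal entries become $1/n$. The maximum norms before and after rescaling satisfy

$$
|w|\le|w|_n\le n^{\ell-1}|w|.
$$

At displacement $w$ from the fixed point we then have

$$
\|D\hat S\|_n\le1+\frac1n+Cn^{\ell-1}|w|_n .
$$

This is at most $1+2/n$ on a ball $|w|_n\le c_0n^{-\ell}$. Orbits starting in the ball $e^2$ times smaller stay in this ball for $n$ steps. They satisfy $\|D\hat S^j\|\le e^2n^{\ell-1}$ for $j\le n$, and hence (2). The smaller ball has volume at least $c\,n^{-(2\ell-1)(2N-2)}$. ∎

### 3.2. Even $N$: Two alternating sites open the ring

The rest of this section proves Theorem 2. Define $\mu>0$, $\eta$ and $t$ by

$$
K\cos\eta=\pi m,\qquad K\sin\eta=\mu^2,\qquad t=\tan\eta=\frac{\mu^2}{\pi m}.
$$

Thus $\mu^4=K^2-\pi^2m^2$. Let $e_k=(-1)^{k+1}$. Let $\chi_k=1$ for $k=1,2$ and $\chi_k=0$ otherwise. Substitute

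$$
y_k^n=e_k\Big(\frac\pi2-\eta\Big)+n\pi\chi_k+t\,u_k^n,\qquad\sum_ku_k^n=0 .
$$

The constraint in (1) holds because $N$ is even. We have exactly

$$
K\sin y_k^n=(-1)^{n\chi_k}\big[e_k\pi m+t\mu^2F_k(u_k^n)\big],
$$

where

$$
F_k(u)=\frac{\sin tu}{t}-e_k\frac{1-\cos tu}{t^2}=u-\frac{e_k}2u^2+O(t^2).
$$

The terms $\pm\pi m$ drop out of (1) modulo $2\pi$, leaving

$$
u^{n+1}-2u^n+u^{n-1}=\mu^2\big[A(u^n)+(-1)^nB(u^n)\big]. \tag{4}
$$

Writing $F_k$ for $F_k(u_k)$, the two forces are

$$
A_1=0,\quad A_2=F_3,\quad A_k=F_{k+1}-F_k\ \ (3\le k<N),\quad A_N=-F_N,
$$

$$
B_1=F_2-F_1,\quad B_2=-F_2,\quad B_N=F_1,\quad B_k=0\ \text{ otherwise}.
$$

We eliminate $u_2=-u_1-\sum_{k\ge3}u_k$. The integer $m$ enters only through $t^2=\mu^4/(\pi m)^2$, so all estimates below are uniform in $m$.

Use the variables $u=u^0$ and $v=(u^1-u^{-1})/(2\mu)$, and let $P_\mu$ denote two steps of (4). It consists of five operations, in this order:

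1. a kick $v\mapsto v+\frac\mu2(A+B)$;
2. a drift $u\mapsto u+\mu v$;
3. a kick $v\mapsto v+\mu(A-B)$;
4. the drift again;
5. the first kick again.

The sequence is symmetric. Hence $P_\mu^{-1}=P_{-\mu}=GP_\mu G$, where $G(u,v)=(u,-v)$.

An analytic family of maps with $P_0=\mathrm{id}$ has a unique formal logarithm, $P_\mu=\exp(2\mu X)$. Its coefficients are analytic, and its truncations approximate $P_\mu$ to any prescribed order in $\mu$ on compact complex sets [15, Ch. IX]. Uniqueness and the two symmetries give

$$
X=X_0+\mu^2X_2+\cdots,\qquad G_*X=-X .
$$

We always truncate $X$ at a sufficiently high order.

The leading field $X_0$ is $\dot u=v$, $\dot v=A(u)$, with $t=0$. Under $X_0$, site 1 is free and sites $3,\dots,N$ form an open chain:

$$
\ddot u_k=F_{k+1}(u_{k+1})-F_k(u_k)\ \ (3\le k<N),\qquad \ddot u_N=-F_N(u_N), \tag{5}
$$

with $F_k(u)=u-e_ku^2/2$.

We also need the first nonzero force on site 1. Under $P_\mu$, the increment of $v_1$ is

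$$
\frac\mu2\big[B_1(u^0)-2B_1(u^1)+B_1(u^2)\big]
=\frac{\mu^3}2\big[D^2B_1(v,v)+DB_1\cdot(A-B)\big]+O(\mu^4).
$$

Since $X_0v_1=0$, this increment also equals $2\mu^3X_2v_1+O(\mu^4)$. With vector fields acting as derivatives, we obtain

$$
X_2v_1=\tfrac14\big[X_0^2B_1-DB_1\cdot B\big]\qquad(t=0). \tag{6}
$$

### 3.3. The open chain has invariant tori of full dimension

At the origin all sites of (5) have frequency $1$, and the linearization has two Jordan blocks of size $N-2$. We build tori one site at a time, using two tools from reversible perturbation theory [16–18].

In angle–action variables the reversing involution is $G(\theta,I)=(-\theta,I)$. A field is reversible if its angle components are even in $\theta$ and its action components are odd. Coordinates are called *symmetric* if they carry one involution to the other.

A *KAM torus* of a field is a torus near which there are symmetric analytic coordinates $(\theta,I)\in\mathbb T^r\times\mathbb R^r$ with

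$$
\dot\theta=\omega+I+O(I^2),\qquad \dot I=O(I^2), \tag{7}
$$

and $\omega$ Diophantine. For a map we require $(\theta,I)\mapsto(\theta+\omega+I,I)+O(I^2)$.

Remainders in a small parameter are understood on a complex neighborhood that does not depend on that parameter. The neighborhood and the constants may depend on the order $R$ of the expansion.

**Lemma 1.** *Let $X=\omega\cdot\partial_\theta+\epsilon X_1+\epsilon^2X_2+\cdots$ be analytic in $(\epsilon,\theta,z)$, with $\omega$ Diophantine. Suppose it is reversible under $\theta\mapsto-\theta$ combined with a linear involution of $z$. For every $R$, a symmetric change of variables $\mathrm{id}+O(\epsilon)$ makes $X$ independent of $\theta$ up to $O(\epsilon^R)$. It replaces $X_1$ by its mean over $\theta$.*

*Proof.* At order $j$, let $Z$ be the solution with zero mean of $\omega\cdot\partial_\theta Z=X_j-\langle X_j\rangle$. It is analytic on a slightly narrower strip. Reversibility implies that $\mathrm{id}+\epsilon^jZ$ commutes with the involution. This change replaces $X_j$ by $\langle X_j\rangle$ and leaves lower orders alone. Repeat for $j<R$. ∎

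A closed subsystem that is already independent of the angles is left unchanged by this procedure.

**Lemma 2.** *Let $D\subset\mathbb R^r$ be a bounded open box and $h$ an analytic diffeomorphism near $\bar D$. Consider a reversible analytic field or map depending on $\epsilon>0$. Suppose that for every $R$ there are symmetric coordinates $(\theta,J)\in\mathbb T^r\times D$ in which it is $O(\epsilon^R)$-close to the integrable system with constant $J$ and frequency (or rotation) vector*

$$
w_i(J)=w_i^0(\epsilon)+\epsilon^{b_i}\big(h_i(J)+O(\epsilon)\big).
$$

*Here $w^0$ is bounded and the integers $b_i\ge1$ are fixed. Then, for some $R$ and all small $\epsilon$, KAM tori fill a set of measure at least $c>0$ in these coordinates. Their frequencies form a set of positive measure. Both $c$ and the allowed range of $\epsilon$ depend only on the bounds in the hypotheses.*

The proof is in the Appendix.

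**Proposition.** *Every neighborhood of the origin contains a KAM torus of (5), of dimension $N-2$, whose frequency $\omega$ is such that $(\omega,1)$ is Diophantine.*

*Proof.* An undriven site obeys $\ddot u=-u\pm u^2/2$. Describe its small oscillations by the turning point $a>0$ and the uniformly advancing phase $\psi$, measured from that turning point. These coordinates are symmetric. The solution and its frequency are analytic in $a$ at $a=0$, and [12, §28]

$$
u=a\cos\psi+O(a^2),\qquad \nu(a)=1-\frac5{48}a^2+O(a^3).
$$

For a chain of one site, almost every small $a$ gives the required torus.

Suppose a chain of $r$ sites has such a torus, with coordinates (7). Attach a new undriven site at the upstream end, so that it drives the old chain. It exerts a force $O(a)$ and feels no reaction. Put

$$
I=\epsilon J,\quad |J_i|<1,\qquad a=\epsilon^2\rho,\quad 1<\rho<2 .
$$

The enlarged system is analytic in $\epsilon$ and reads

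$$
\dot\theta=\omega+\epsilon J+O(\epsilon^2),\qquad \dot J=O(\epsilon),\qquad
\dot\psi=\nu(\epsilon^2\rho),\qquad\dot\rho=0 .
$$

Since $(\omega,1)$ is Diophantine, Lemma 1 applies to the angles $(\theta,\psi)$. It leaves the last two equations unchanged. The averaged equation for $J$ is both odd in the angles and independent of them, so its right side vanishes. Up to $O(\epsilon^R)$ the system is therefore integrable, with frequencies

$$
\Big(\omega+\epsilon\big(J+O(\epsilon)\big),\ \ 1-\epsilon^4\big(\tfrac5{48}\rho^2+O(\epsilon)\big)\Big).
$$

Lemma 2 gives KAM tori of dimension $r+1$, for a set of frequencies $\omega'$ of positive measure. For almost all of these, $(\omega',1)$ is Diophantine. The tori are $O(\epsilon)$-close to the old torus with the new site at rest. Induction on the length of the chain completes the proof. ∎

### 3.4. Even $N$: The tori survive in the closed ring

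Fix a torus from the Proposition, with coordinates (7). Its size will be specified below. Scale

$$
I=\mu J,\qquad u_1=\xi,\qquad v_1=\mu\zeta .
$$

The field $X$ of Section 3.2 becomes

$$
\begin{aligned}
\dot\theta&=\omega+\mu J+O(\mu^2), &\qquad \dot J&=\mu\,Q(\theta,J,\xi)+O(\mu^2),\\
\dot\xi&=\mu\zeta+O(\mu^2), & \dot\zeta&=\mu\,Y(\theta,\xi)+O(\mu^2).
\end{aligned}\tag{8}
$$

Here $Y$ is (6) evaluated at $I=0$ and $v_1=0$. The function $Q$ is the quadratic part of $\dot I$ in (7), evaluated at $J$, plus $X_2I$ at $I=0$ and $v_1=0$. In particular, $Q$ does not depend on $\zeta$.

The involution is now $(\theta,J,\xi,\zeta)\mapsto(-\theta,J,\xi,-\zeta)$. So $Q$ is odd in $\theta$ and has zero mean. The term $X_0^2B_1$ in (6) is a time derivative along the torus and also has zero mean. Consequently

$$
\bar Y(\xi):=\langle Y\rangle=-\tfrac14\langle DB_1\cdot B\rangle
=\tfrac14\big\langle F_2'F_2+F_1'(F_2-F_1)\big\rangle . \tag{9}
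$$

If the chain is at rest, then $u_2=-\xi$. With $F(\xi)=\xi-\xi^2/2$ we get $F_1=F$, $F_2=-F$ and $F_1'=F_2'=F'$. In this limit

$$
\bar Y=-\tfrac34FF'=-\frac{d}{d\xi}\Big(\tfrac38F^2\Big).
$$

This is the force of a double well. The period of oscillation in the well at $\xi=0$ is analytic in the amplitude and diverges at the separatrix, so it is not constant. Hence there is a compact annulus of closed orbits on which the frequency has nonzero derivative.

The coefficients of the polynomial (9) tend to those of $-\frac34FF'$ as the torus shrinks to the origin. Choose the torus small enough that $\xi''=\bar Y(\xi)$ still has such an annulus. On it, use the phase $\phi$ and the turning point $L$ as symmetric coordinates. The frequency $\Omega(L)$ satisfies $\Omega\ne0$ and $\Omega'\ne0$. All choices so far depend only on $N$.

Applying Lemma 1 to (8) gives

$$
X=\omega\cdot\partial_\theta+\mu\big[J\cdot\partial_\theta+\Omega(L)\partial_\phi\big]
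+\sum_{j=2}^{R-1}\mu^jW_j(\phi,J,L)+O(\mu^R).
$$

We next remove $\phi$ from $W_2,W_3,\dots$ in turn, by changes $\mathrm{id}+\mu^{j-1}Z(\phi,J,L)$. These do not affect $\omega\cdot\partial_\theta$. With brackets now denoting means over $\phi$, the components of $Z$ must satisfy

$$
\begin{aligned}
\Omega\,\partial_\phi Z^J&=W_j^J, &\qquad \Omega\,\partial_\phi Z^\theta&=W_j^\theta+Z^J-\langle W_j^\theta\rangle,\\
\Omega\,\partial_\phi Z^L&=W_j^L, & \Omega\,\partial_\phi Z^\phi&=W_j^\phi+\Omega'Z^L-\langle W_j^\phi\rangle .
\end{aligned}
$$

By reversibility, $W_j^J$ and $W_j^L$ are odd in $\phi$. The equations on the left therefore have even solutions with zero mean. The equations on the right then have odd solutions. Thus each change is symmetric, and no term remains in the equations for $J$ and $L$.

It follows that, for every $R$, the reversible map $P_\mu$ is $O(\mu^R)$-close to an integrable map with rotation vector

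$$
(2\mu\omega,0)+2\mu^2\big(J+O(\mu),\ \Omega(L)+O(\mu)\big).
$$

The domain of $(J,L)$ is a fixed box. Lemma 2 now applies with $r=N-1$ and all $b_i=2$. For $0<\mu<\mu_N$ it gives KAM tori filling a measure at least $c>0$ in the variables $(\theta,\phi,J,L)$.

It remains to undo the scalings.

- The substitutions $I=\mu J$ and $v_1=\mu\zeta$ contribute a Jacobian $\mu^{N-1}$.
- We have $u^0-u^{-1}=\mu v-\frac{\mu^2}2(A+B)(u)$. So passing from $(u,v)$ to $(y^0,y^0-y^{-1})$ contributes $t^{2(N-1)}\mu^{N-1}$.
- All other Jacobians are bounded above and below.

The volume is therefore at least $c_N(t\mu)^{2(N-1)}\ge c_N(\mu^3/K)^{2(N-1)}$, which is (3).

Along each KAM torus, $DP_\mu^n$ is conjugate to a shear of size $n$. The conjugacies are bounded uniformly over the family. Hence $\|D\hat S^n\|=O(n)$, and (2) follows. Finally, the tori and their images under $\hat S$ lie in a small neighborhood of an orbit of period two. They form an invariant set of volume strictly between $0$ and $1$. This proves Theorem 2. ∎

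On these tori each momentum difference $p^{(k+1)}-p^{(k)}$ stays within $O(\mu^3/K)$ of $0$ or $\pi$ for all time. This is a permanent counterpart of the frozen momenta that accompany sticky events in [6].

## 4. Conclusions

We have shown that the transition to total chaos reported for the unidirectional ring is not a true threshold in the following senses.

i) For every even $N\ge4$, regular motion of positive volume returns just above every multiple of $\pi$. In these windows no FTLE distribution can contract to a positive value.

ii) For $N$ divisible by four, sticky motion in all unstable directions has at least power-law probability at every $K$.

iii) For odd $N$ the same holds at explicit values of $K$, which reach about $8N/\pi$ for large $N$. For $N=5$ these values exceed the reported $K_c$ more than tenfold.

The results are compatible with the data of [6], which cover $K\le1$ for $N=5,10$ and use $10^3$ to $10^4$ initial conditions. The observed $K_c$ is best read as the point beyond which trapping escapes such a sample.

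We have not computed $\mu_N$ or $c_N$, and we have not proved that the exponents are positive outside the tori. For odd $N$, the existence of tori at arbitrarily large $K$ remains open. Our construction needs all $y_k$ close to $\pm\pi/2$, which the constraint in (1) forbids when $N$ is odd.

## Appendix. Proof of Lemma 2

We use the classical quadratic iteration [16–18]. It is written out because we need polynomial dependence on $\epsilon$, for both fields and maps.

**Frequencies.** Take $w$ itself as the action variable, and let $D'$ be a smaller closed box inside $D$. The set $w(D')$ is bounded and has measure of order $\epsilon^{\sum b_i}$. Put $\gamma=\epsilon^{1+\sum b_i}$. Let $\mathcal C\subset w(D')$ be the compact set on which

$$
|k\cdot w|\ge\gamma|k|^{-r-1}\qquad\text{for all }k\in\mathbb Z^r\setminus\{0\}.
$$

For maps, replace $|k\cdot w|$ by $|e^{ik\cdot w}-1|$. The excluded measure is $O(\gamma)$, so $\mathcal C$ contains at least half of $w(D')$.

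Let $s$ be a width of analyticity in $\theta$, and define the complex domains

$$
\mathcal D_j=\{|\mathrm{Im}\,\theta|<s_j,\ \mathrm{dist}(w,\mathcal C)<\rho_j\},
$$

with $s_j=\frac s2(1+2^{-j})$, $\rho_0=\gamma^2$ and $\rho_{j+1}=\rho_j^{3/2}$. We show inductively that the perturbation can be made at most $\rho_j^q$ on $\mathcal D_j$, where $q$ depends only on $r$. For $j=0$ this follows by taking $R$ large.

**One step.** For a field, write $\dot\theta=w+f$ and $\dot w=g$. Then $f$ is even and $g$ is odd in $\theta$.

For a map, write it as $H\circ(\mathrm{id}+(f,g))\circ H$, with $H(\theta,w)=(\theta+w/2,w)$. Reversibility says that $G$ conjugates the middle factor to its inverse. So $f$ is even and $g$ is odd, up to errors quadratic in $(f,g)$ and their first derivatives.

Keep only the even part of $f$ and the odd part of $g$. Truncate their Fourier series at $|k|\le T_j=C2^j\log(1/\rho_j)$. For a suitable $C=C(q,s)$, the tails are at most $\rho_j^{2q}$ on a strip narrower by $(s_j-s_{j+1})/4$. For small $\epsilon$ we have $\rho_jT_j^{r+2}\ll\gamma$, uniformly in $j$. All retained divisors are therefore at least $\frac12\gamma|k|^{-r-1}$ on $\mathcal D_j$.

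For fields, solve

$$
w\cdot\partial_\theta V=g,\qquad w\cdot\partial_\theta U=f+V .
$$

For maps, with superscripts $\pm$ denoting evaluation at $\theta\pm w/2$, solve

$$
V^+-V^-=g,\qquad U^+-U^-=f+\tfrac12(V^++V^-).
$$

The first equation is solvable because $g$ is odd. Choosing $\langle V\rangle=-\langle f\rangle$ makes the second solvable. Then $V$ is even and $U$, taken with zero mean, is odd. The change $\Phi_j=\mathrm{id}+(U,V)$ thus commutes with $G$, and it cancels the retained terms to first order.

The numbers $\gamma$, $1/T_j$ and $s_j-s_{j+1}$ all exceed $\rho_j$. The divisors and Cauchy estimates therefore cost only a power of $\rho_j$, with exponent depending only on $r$. More precisely, there is $l=l(r)\ge1$ such that $(U,V)$ and their first two derivatives are at most $\rho_j^{q-l}$ on a domain between $\mathcal D_{j+1}$ and $\mathcal D_j$.

The new perturbation consists of the Fourier tails and quadratic terms. Enlarging $l$ if necessary, it is at most $\rho_j^{2q-2l}$ on $\mathcal D_{j+1}$. The choice $q=4l$ makes this equal to $\rho_{j+1}^q$, which closes the induction.

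**The limit.** The compositions $\Psi_j=\Phi_0\circ\cdots\circ\Phi_j$ have uniformly bounded derivatives. With $\Psi_{-1}=\mathrm{id}$, they satisfy $\Psi_j-\Psi_{j-1}=O(\rho_j^{3l})$ on $\mathcal D_{j+1}$.

On $\mathbb T^r\times\mathcal C$ this difference has Lipschitz constant $O(\rho_j^{3l}/\rho_{j+1})$. To see this, use Cauchy's estimate for points closer than $\rho_{j+1}/2$ and the uniform bound for other pairs. The sum of these constants is below $1/2$ for small $\epsilon$. Hence $\Psi=\lim\Psi_j$ is bi-Lipschitz, and its image has at least $2^{-2r}$ times the measure of $\mathbb T^r\times\mathcal C$. The Jacobian of $J\mapsto w$ is of order $\epsilon^{\sum b_i}$, so the image has measure at least $c$ in the variables $(\theta,J)$.

For each $\omega\in\mathcal C$, Cauchy's estimates also give convergence of $\partial_w\Psi_j(\theta,\omega)$ on $|\mathrm{Im}\,\theta|<s/2$. Call the limit $\Psi'(\theta,\omega)$. The conjugacy equation and its first $w$-derivative pass to the limit at $w=\omega$. They state that the symmetric coordinates

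$$
(\theta,I)\mapsto\Psi(\theta,\omega)+\Psi'(\theta,\omega)I
$$

put the system in the form (7), or its analogue for maps. The derivatives of these coordinates at $I=0$ are uniformly close to the identity. ∎
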